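# Dirac line solitons beyond the long-wave limit: instability for every period in the Thirring model and a finite cutoff in the Gross–Neveu model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelinovsky and Shimabukuro proved that the line solitons of two massive Dirac systems are spectrally unstable to transverse perturbations of sufficiently large period. They observed numerically that the instability persists for all periods in the Thirring model and has a finite cutoff in the Gross–Neveu model. We prove that every Thirring line soliton is spectrally and nonlinearly unstable on every cylinder $\mathbb R\times\mathbb R/\ell\mathbb Z$. Its short-wave instability changes character at the frequency $\omega=1/\sqrt2$. We also prove that every Gross–Neveu line soliton is spectrally stable to all sufficiently short transverse waves.

## 1. Introduction

We consider the two systems studied in [1]. The massive Thirring model with transverse diffraction is
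$$i(u_t+u_x)+v+u_{yy}=|v|^2u,\qquad i(v_t-v_x)+u+v_{yy}=|u|^2v. \tag{T}$$
The massive Gross–Neveu model is
$$i(u_t+u_x)+v+v_y=(\bar uv+u\bar v)v,\qquad i(v_t-v_x)+u-u_y=(\bar uv+u\bar v)u. \tag{GN}$$
Their line solitons are $(u,v)=e^{i\omega t}(U,\bar U)(x)$. With $\mu=\sqrt{1-\omega^2}$ and $\gamma=\arccos\omega$,
$$U=\mu\operatorname{sech}(\mu x+i\gamma/2)\quad\text{for (T)},\ -1<\omega<1,$$
$$U=\mu\,\frac{\sqrt{1+\omega}\cosh\mu x-i\sqrt{1-\omega}\sinh\mu x}{1+\omega\cosh2\mu x}\quad\text{for (GN)},\ 0<\omega<1.$$
Linearize in the rotating frame. We call $\lambda$ an *eigenvalue at wave number $p$* if there is a nonzero solution $e^{\lambda t+ipy}\mathbf U(x)$ with $\mathbf U\in H^1(\mathbb R;\mathbb C^4)$. It is *unstable* if $\operatorname{Re}\lambda>0$. All spectrum off the imaginary axis consists of eigenvalues.

### Previous results

The main theorem of Pelinovsky and Shimabukuro [1] states that, in both models and for every $\omega$, there is an unspecified $p_0>0$ such that an unstable eigenvalue exists for $0<|p|<p_0$. For larger $p$ their evidence is numerical:

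- For (T), at $\omega=-\frac12,0,\frac12$, real unstable eigenvalues appear to persist for all $p$.
- For (GN), the instability appears to stop at a finite $p$.

I know of no later rigorous improvement for these systems. For the hyperbolic nonlinear Schrödinger equation, which is the formal limit of (T) as $\omega\to1$, short-wave instability was obtained by Pelinovsky, Ruvinskaya, Kurkina and Deconinck [2]. The general criterion of Rousset and Tzvetkov [3] relies on positivity properties that Dirac operators lack.

### New results

**Theorem 1 (Thirring).** Let $-1<\omega<1$.

(a) There is a positive eigenvalue whenever $0<p^2\le1-\omega$.

(b) If $\omega\le\frac12$, there is a positive eigenvalue for **every** $p\ne0$.

(c) If $\omega>\frac12$, there is $w_0\in\mathbb R$ such that for **all** sufficiently large $|p|$ there is an unstable eigenvalue $\lambda=i(p^2-w_0)+o(1)$.

(d) As $|p|\to\infty$, the supremum of $\operatorname{Re}\lambda$ over the spectrum tends to a limit $\lambda_\infty(\omega)$, and $\lambda_\infty>0$ if and only if $\omega<1/\sqrt2$. In that case a real eigenvalue tends to $\lambda_\infty$. If $\omega>1/\sqrt2$, there is no positive eigenvalue for large $|p|$.

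**Corollary 2 (every period).** For every $\omega\in(-1,1)$ and every $\ell>0$, the line soliton of (T) has an unstable eigenvalue with $p\in\frac{2\pi}{\ell}\mathbb Z\setminus\{0\}$. It is also nonlinearly unstable in $H^2(\mathbb R\times\mathbb R/\ell\mathbb Z)$: there are solutions starting arbitrarily close to it that reach a fixed distance from all its translates and phase rotations.

**Theorem 3 (Gross–Neveu).** For every $\omega\in(0,1)$ there is $p_1<\infty$ such that the spectrum is purely imaginary for $|p|\ge p_1$.

Part (b) covers all the frequencies computed in [1] for (T). Part (d) shows that the real instability seen there does not extend to all frequencies. Theorem 3 and [1] together show that the supremum of the unstable wave numbers of (GN) is positive and finite.

Two questions are not settled here. For (T) with $\frac12<\omega<1$, a bounded interval of individual wave numbers between (a) and (c) remains undecided; this does not affect Corollary 2. For (GN), we do not compute the cutoff or show that the unstable positive wave numbers form an interval.

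Throughout, $\omega$ is fixed, inner products are linear in the first argument, and $\sigma_1,\sigma_3$ are Pauli matrices. Auxiliary notation is local to its section.

## 2. The linearized Thirring problem

Write $U=\rho e^{i\theta}$ with $\theta(0)=0$. Put $C=\cosh2\mu x$, $n=\rho^2/2$ and $s=\sin2\theta$. The formula for $U$ gives
$$n=\frac{\mu^2}{C+\omega}=\cos2\theta-\omega,\qquad \theta'=-n,\qquad \rho'=s\rho,$$
$$s^2=\mu^2-2\omega n-n^2,\qquad s'=-2n(\omega+n),\qquad s(\pm\infty)=\mp\mu,\qquad\int_{\mathbb R}\rho^2=2\gamma .$$

Let $u_1,u_2,v_1,v_2$ be the perturbations of $u,\bar u,v,\bar v$. Put $F=(v_2,u_2)$, $G=(u_1,v_1)$ and $q=p^2$. The eigenvalue problem is
$$(L+w_1)F+\rho^2G=0,\qquad(L+w_2)G+\rho^2F=0, \tag{2.1}$$
where $w_1=q+i\lambda$, $w_2=q-i\lambda$ and
$$L=\begin{pmatrix}-i\partial+\omega+2n&U^2-1\\ \bar U^2-1&i\partial+\omega+2n\end{pmatrix}. \tag{2.2}$$
Write a spinor as $(e^{i\theta}\alpha,e^{-i\theta}\beta)$, and then put $\alpha=\psi_1+i\psi_2$, $\beta=\psi_1-i\psi_2$. In the variables $(\alpha,\beta)$ and $(\psi_1,\psi_2)$ respectively, $L$ becomes
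$$\begin{pmatrix}-i\partial+\omega+n&e^{2i\theta}-2\omega\\ e^{-2i\theta}-2\omega&i\partial+\omega+n\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}2n&\partial+s\\-\partial+s&2\omega\end{pmatrix}. \tag{2.3}$$
These forms are unitarily equivalent. We use the last, real form unless stated otherwise.

The operator $L$ commutes with $\psi\mapsto(\psi_1(-x),-\psi_2(-x))$, which defines *even* and *odd* spinors. Put $L_\pm=L\pm2n$. Direct substitution gives
$$L_-(\rho,0)=0,\qquad L_+\psi^0=0\quad\text{for }\psi^0=\rho\,(s,-n).$$
The first zero mode is even and the second is odd.

We use standard one-dimensional scattering theory for exponentially decaying potentials. Let $H$ be $L$ or $L_-$. Its essential spectrum is $\mathbb R\setminus(\omega-1,\omega+1)$, and its eigenvalues in the gap are simple. The operator $\rho(H+w)^{-1}\rho$ is compact. It extends norm-continuously from either half-plane to real $w$ with $|\omega+w|>1$.

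For $\omega+w=\sqrt{1+k^2}$ with $k>0$, and exponentially decaying $f$, the function $(H+w\pm i0)^{-1}f$ is the unique solution of $(H+w)\psi=f$ that is asymptotic to multiples of $e^{\pm ik|x|}$ at both ends. By the current identity, $\operatorname{Im}\langle\psi,f\rangle=0$ only if both asymptotic amplitudes vanish.

## 3. Real eigenvalues: parts (a) and (b)

The idea that a mismatch between $L_+$ and $L_-$ forces a real eigenvalue goes back to Jones and Grillakis [4]. In part (b) we measure the mismatch by scattering phases. For $\lambda>0$ define
$$T(\lambda)=I+\rho\big[(L_-+q+i\lambda)^{-1}+(L_-+q-i\lambda)^{-1}\big]\rho .$$

**Lemma 4.** If $\langle T(\lambda)h,h\rangle<0$ for some $h$ and some $\lambda>0$, then (2.1) has a positive eigenvalue.

*Proof.* The operator $T(\lambda)-I$ is compact, self-adjoint and continuous in $\lambda$, and it tends to $0$ as $\lambda\to\infty$. Hence $T(\lambda_*)h_*=0$ for some $\lambda_*>\lambda$ and $h_*\neq0$. Put
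$$F=-(L_-+q+i\lambda_*)^{-1}\rho h_*,\qquad G=-(L_-+q-i\lambda_*)^{-1}\rho h_*.$$
Then $\rho(F+G)=h_*$, which gives (2.1). ∎

### Reduction to Schrödinger equations

Write $L_\pm=J\partial+A_\pm$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Write the zero mode of $L_\pm$ as $r(\cos\varphi^0,-\sin\varphi^0)$. In the frame rotating with this zero mode, $L_\pm$ becomes
$$J\partial+\begin{pmatrix}0&r'/r\\r'/r&b\end{pmatrix},\qquad b=\operatorname{tr}A_\pm-2(\varphi^0)'.$$
Let $\psi=|\psi|(\cos\varphi,-\sin\varphi)$ be a real solution of $(L_\pm+q)\psi=0$, and put $X+iY=|\psi|e^{i(\varphi-\varphi^0)}$. Then
$$Y'+\frac{r'}rY=qX,\qquad X'-\frac{r'}rX=-(b+q)Y. \tag{3.1}$$
With $k^2=(q+\omega)^2-1$, it follows that
$$-Y''+V_\pm Y=k^2Y,\qquad V_\pm=r(1/r)''-\mu^2-q(b-2\omega). \tag{3.2}$$

For $L_-$ we have $r=\rho$ and $\varphi^0=0$, so
$$V_-=n^2+2qn.$$

For $L_+$, put $D=C-\omega$ and $\tilde n=\mu^2/D$. The angle $\varphi^0=\arg(s+in)$ goes from $\pi/2$ at $x=0$ to $\pi$ at $+\infty$, and $(\varphi^0)'=n+\tilde n$. Thus $b=2\omega+4n-2\tilde n$. Also $1/r$ is proportional to $D^{1/2}+2\omega D^{-1/2}$, and
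$$(D^{1/2})''=(\mu^2+\tilde n^2)D^{1/2},\qquad(D^{-1/2})''=(\mu^2+4\omega\tilde n-3\tilde n^2)D^{-1/2}.$$
Therefore
$$V_+=q(2\tilde n-4n)+\frac{\tilde n(\mu^2+8\omega^2-6\omega\tilde n)}{C+\omega}.$$

**Lemma 5.** If $\omega\le\frac12$ and $q\ge1-\omega$, then $V_+<V_-$ everywhere.

*Proof.* The formulas above give
$$Q:=\frac{C^2-\omega^2}{2\mu^2}(V_--V_+)=2q(C-2\omega)+\omega(3\tilde n-n-4\omega).$$
Since $C\ge1\ge2\omega$, it suffices to take $q=1-\omega$.

If $\omega\le0$, then $\tilde n\le n$ and $\tilde n\le1+\omega$. So $3\tilde n-n-4\omega\le2(1-\omega)$, and $Q\ge2(1-\omega)(C-\omega)>0$.

If $0<\omega\le\frac12$, then $\tilde n\ge n$ and $1+\omega\ge3\omega$. The AM–GM inequality gives
$$Q\ge2(1-\omega)\Big[D+\frac{\omega(1+\omega)}D-\omega\Big]-4\omega^2\ge(2\sqrt3-1)\omega-4\omega^2>0.\qquad∎$$

### Proof of (a)

For $0<q\le1-\omega$ we have $k^2\le0<V_-$, so (3.2) has no nonzero $L^2$ solution for $V_-$. Thus $L_-$ has no eigenvalue in $[\omega-1,0)$. Its kernel is even.

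Take $h=\rho\psi^0$, which is odd, and let $m$ be the spectral measure of $\rho h$ for $L_-$. It has no mass in $[\omega-1,0]$. Since $L_-\psi^0=-2\rho h$, we have $\int t^{-1}dm=-\|h\|^2/2$.

Outside $[\omega-1,0]$ we have $(t+q)^{-1}<t^{-1}$. Monotone convergence, applied to the positive and negative parts separately, gives
$$\lim_{\lambda\downarrow0}\langle T(\lambda)h,h\rangle=\|h\|^2+2\int\frac{dm(t)}{t+q}<\|h\|^2+2\int\frac{dm(t)}t=0,$$
where the limit may be $-\infty$. Lemma 4 applies. ∎

### Proof of (b)

By (a) we may assume $q>1-\omega$, so that $k>0$. Fix a parity. For $0\le t\le4$, let $\psi^{(t)}$ solve $(L_-+tn+q)\psi=0$ with $|\psi(0)|=1$ and with $\varphi(0)=0$ (even) or $\varphi(0)=\pi/2$ (odd).

The angle $\varphi$ crosses multiples of $\pi$ only upwards. Define $\delta(t)\in\mathbb R$ by requiring that $\varphi=j\pi$ at $kx=j\pi-\delta(t)+o(1)$ as $j\to\infty$. Then $\delta$ is continuous in $t$, and
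$$-\psi^{(t)}_2=A_t\sin(kx+\delta(t))+o(1)\quad\text{as }x\to+\infty,\qquad A_t>0.$$

For the Dirichlet and Neumann solutions of $-Y''+VY=k^2Y$ on $x\ge0$, define $\delta_D(V)$ and $\delta_N(V)$ in the same way: the $j$-th positive zero satisfies $kx=j\pi-\delta+o(1)$. By Sturm comparison, both phases increase strictly when $V$ decreases strictly.

By (3.1), the zeros of $Y$ are the upward crossings of $\pi\mathbb Z$ by $\varphi-\varphi^0$. At $t=0$ this gives
$$\delta^{\rm even}(0)=\delta_D(V_-),\qquad\delta^{\rm odd}(0)=\delta_N(V_-).$$
At $t=4$, the angle $\varphi-\varphi^0$ starts from $-\pi/2$ (even) or $0$ (odd), and $\varphi^0(+\infty)=\pi$. Hence
$$\delta^{\rm even}(4)=\delta_N(V_+),\qquad\delta^{\rm odd}(4)=\delta_D(V_+)+\pi .$$
By Lemma 5, the sum of $\delta(4)-\delta(0)$ over the two parities exceeds $\pi$. So for one parity there is $t\in(0,4)$ with $\delta(t)=\delta(0)+\pi/2$.

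Put $h=\rho\psi^{(t)}$ and $\Psi=\psi^{(t)}+i(A_t/A_0)\psi^{(0)}$. Then $(L_-+q)\Psi=-\frac t2\rho h$, and $\Psi$ is asymptotic to multiples of $e^{ik|x|}$ at both ends. Hence $(L_-+q+i0)^{-1}\rho h=-\frac2t\Psi$. Since $\rho\operatorname{Re}\Psi=h$,
$$\lim_{\lambda\downarrow0}\langle T(\lambda)h,h\rangle=\Big(1-\frac4t\Big)\|h\|^2<0 .$$
Lemma 4 applies. ∎

## 4. Short waves: parts (c) and (d)

Put $R(w)=\rho(L+w)^{-1}\rho$, so that $R(w)^*=R(\bar w)$. Taking $h=\rho F$ in (2.1) shows that a number $\lambda\notin i\mathbb R$ is an eigenvalue exactly when
$$1\in\operatorname{spec}R(w_1)R(w_2). \tag{4.1}$$
Since $\rho^2<4$, we have $\|R(w)\|\le4/|\operatorname{Im}w|$. Hence all eigenvalues satisfy $|\operatorname{Re}\lambda|\le4$.

For $\lambda\ge0$, let $\nu(\lambda)$ be the norm of the compact operator with kernel
$$\rho(x)e^{-\lambda(x-x')}\rho(x')\mathbf 1_{x>x'}.$$
The kernel is nonnegative, so $\nu$ is strictly decreasing. It is also continuous and tends to $0$. At $\lambda=0$, the change of variable $\int_{-\infty}^x\rho^2$ turns the operator into the Volterra operator on $(0,2\gamma)$. Therefore
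$$\nu(0)=4\gamma/\pi,\qquad\text{and}\qquad\nu(0)>1\iff\omega<1/\sqrt2 .$$
This is the $\pi/2$ threshold of Klaus and Shaw [5] for the Zakharov–Shabat problem with potential $|U|^2$. Define $\lambda_\infty$ by $\nu(\lambda_\infty)=1$ if $\omega<1/\sqrt2$, and put $\lambda_\infty=0$ otherwise.

**Lemma 6.** As $|\operatorname{Re}w|\to\infty$, we have $\|R(w)\|-\nu(|\operatorname{Im}w|)\to0$, and $R(w)\to0$ strongly. Both limits are uniform for $|\operatorname{Im}w|\le4$, boundary values included.

*Proof.* Use the form (2.2). Let $R^\infty$ be defined like $R$, with the off-diagonal entries of $L$ deleted. We first show that $\|R-R^\infty\|\to0$. By taking adjoints, we may assume $\operatorname{Im}w\ge0$.

Let $E=\omega+w$ and $k=\sqrt{E^2-1}=E+O(1/|E|)$, so that $\operatorname{Im}k\ge0$. In the equation $(L+w)\psi=0$, a constant substitution $I+O(1/|E|)$ diagonalizes the limiting coefficient matrix. Its eigenvalues $\mp ik$ are far apart, so a second substitution $I+O(n/|E|)$ removes the off-diagonal potential. The result is
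$$\tilde\psi'=\big[-i(k+2n)\sigma_3+O(n/|E|)\big]\tilde\psi .$$
The error is integrable. By Volterra iteration, the Jost solutions are
$$e^{i(kx+\int_0^x2n)}\big((0,1)+O(1/|E|)\big),\qquad e^{-i(kx+\int_0^x2n)}\big((1,0)+O(1/|E|)\big),$$
uniformly on $\mathbb R$. The Green kernels of $L+w$ and of its diagonal part are therefore uniformly bounded, and their difference tends to $0$ pointwise. Since $\rho\in L^2$, we get $R-R^\infty\to0$ in Hilbert–Schmidt norm.

Up to unimodular factors, $R^\infty$ is the direct sum of the operator defining $\nu$ and its transpose. This gives the first claim. For real $\xi$,
$$R^\infty(w+\xi)=e^{-i\xi x\sigma_3}R^\infty(w)e^{i\xi x\sigma_3}.$$
Compactness and the Riemann–Lebesgue lemma give the second claim. ∎

### Proof of (d)

By (4.1), $\lambda>0$ is an eigenvalue exactly when $1$ is a singular value of $R(q+i\lambda)$.

If $0<\lambda<\lambda_\infty$, then $\|R(q+i\lambda)\|>1$ for large $q$. Increasing $\lambda$ until this norm equals $1$ gives a real eigenvalue larger than $\lambda$. If $\omega>1/\sqrt2$, then for large $q$ the norm is below $1$ for all $\lambda>0$, so there is no positive eigenvalue.

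Finally, suppose there are eigenvalues with $q\to\infty$ and $\operatorname{Re}\lambda\to\Lambda>\lambda_\infty$. Since $w_1+w_2=2q$, along a subsequence one of two cases holds.

- One of $w_1,w_2$ converges and the other tends to infinity. Then $\|R(w_1)R(w_2)\|\to0$, by compactness and Lemma 6.
- Both tend to infinity. Then $\limsup\|R(w_1)R(w_2)\|\le\nu(\Lambda)^2<1$.

Both cases contradict (4.1). ∎

### Proof of (c)

As in [2], the eigenvalue comes from a bound state of one equation in (2.1) coupled to the continuous spectrum of the other.

For $\omega>\frac12$ we have $0<2n<1$, so
$$\|(L-\omega)(\rho,0)\|=\|(2n-\omega)\rho\|<\|\rho\|.$$
Hence $L$ has an eigenvalue $-w_0$ with $|\omega+w_0|<1$. Let $F^0$ be a normalized real eigenfunction, and put $e=\rho F^0$. On a small closed disc $\mathbb D$ centred at $w_0$,
$$R(w)=\frac{\langle\cdot,e\rangle e}{w-w_0}+R_0(w),\qquad R_0(w)=\rho(L+w)^{-1}\Pi\rho,$$
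where $\Pi$ projects onto $(F^0)^\perp$. The operator $R_0(w)$ is compact and holomorphic in $w$.

Let $-4\le\operatorname{Im}w_2\le0$, with boundary values taken from below. As $\operatorname{Re}w_2\to\infty$, Lemma 6 gives $\|R_0(w)R(w_2)\|\to0$ and $\|R(w_2)^*e\|\to0$ uniformly. By Rouché's theorem, the equation
$$w-w_0=\langle R(w_2)h,e\rangle,\qquad h=(I-R_0(w)R(w_2))^{-1}e,$$
has a unique solution $w=\Phi(w_2)$ in $\mathbb D$. It is continuous in $w_2$ and tends to $w_0$.

Put $G=-(L+w_2)^{-1}\rho h$ and $F=F^0-(L+w)^{-1}\Pi\rho^2G$. Then $\rho F=h$, and $(F,G)$ solves (2.1) with $w_1=\Phi(w_2)$. Pairing the first equation with $F$ gives
$$\operatorname{Im}w_1\,\|F\|^2=\operatorname{Im}\langle R(w_2)h,h\rangle\ge0. \tag{4.2}$$

So for large $q$, the map $w\mapsto\Phi(2q-w)$ sends the closed upper half of $\mathbb D$ continuously into itself. By Brouwer's theorem it has a fixed point $w_1=w_0+o(1)$. If $\operatorname{Im}w_1>0$, then $\lambda=i(q-w_1)$ is the required eigenvalue.

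If $\operatorname{Im}w_1=0$, then (4.2) forces the asymptotic amplitudes of $G$ to vanish. Thus $(F,G)\to0$ at both ends. The following proposition excludes this for large $q$, and so completes the proof. ∎

## 5. Absence of embedded eigenvalues

**Proposition 7.** Let $\omega$ and $w_0$ be as in the proof of (c). There is no sequence of real pairs with $w_1\to w_0$ and $w_2\to+\infty$ for which (2.1) has a nonzero solution tending to $0$ at both ends.

We continue the solution to a complex pole of the soliton, an idea due to Kruskal and Segur [6]. There we find a quantity that must be real by symmetry but has a large imaginary part.

*Proof.* Suppose such a sequence exists; we pass to subsequences freely. Put $E=\omega+w_1$, $\kappa=\sqrt{1-E^2}$ and $K=\omega+w_2\to\infty$. All constants below are independent of $K$.

**Step 1: continuation to $\operatorname{Re}x>0$.** For $\mathbf y=(F,G)$, the system has the form
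$$\mathbf y'=\Big(A_0+\sum_{l\ge1}A_le^{-2\mu lx}\Big)\mathbf y .$$
The series converges for $\operatorname{Re}x>0$, and only $A_0$ depends on $w_1,w_2$. The matrix $A_0$ is block diagonal, with blocks
$$\begin{pmatrix}-\mu&E+\omega\\ \omega-E&\mu\end{pmatrix},\qquad\begin{pmatrix}-\mu&K+\omega\\ \omega-K&\mu\end{pmatrix}.$$
Its eigenvalues are $\pm\kappa$ and $\pm i\sqrt{K^2-1}$. So the solutions tending to $0$ at $+\infty$ form a one-dimensional space. It is spanned by $\sum_{j\ge0}\mathbf y_je^{-(\kappa+2\mu j)x}$, where $\mathbf y_0$ is a real unit eigenvector for $-\kappa$ and
$$(A_0+\kappa+2\mu j)\mathbf y_j=-\sum_{l=1}^jA_l\mathbf y_{j-l}.$$
For $j\ge1$, the two blocks of $(A_0+\kappa+2\mu j)^{-1}$ have norms $O(1/j)$ and $O(1/(j+K))$. Hence $\sum|\mathbf y_j|\xi^j$ is majorized by $\exp(c_0\sum_l|A_l|\xi^l/l)$ for a fixed $c_0$.

It follows that, locally uniformly in $\operatorname{Re}x>0$, we have $G=O(1/K)$ and $F$ converges to a nonzero multiple of $F^0$.

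**Step 2: equations near the pole.** The nearest poles of the coefficients are $\pm id$, where $d=(\pi-\gamma)/(2\mu)$. Our solution is holomorphic in the union of $\{\operatorname{Re}x>0\}$ and $\{|\operatorname{Im}x|<d\}$.

Put $\tau=ix+d$. From now on, primes denote $\tau$-derivatives. Let
$$\eta=e^{-2i\theta}=\frac1{\omega+\mu\cot\mu\tau},\qquad N=2n=\eta^{-1}-2\omega+\eta .$$
Then $\eta'=N\eta$ and $N'+N^2=2(\eta-\omega)N$.

Define $a_1=\eta^{1/2}\alpha$ and $b_1=\eta^{-1/2}\beta$ from the components $(\alpha,\beta)$ of $F$ in (2.3). Define $a_2,b_2$ from $G$ in the same way. With $c=1-2\omega\eta$ and $\tilde c=2\omega/\eta-1$, system (2.1) becomes
$$\begin{aligned}a_1'&=-Ea_1-Na_2-cb_1,&\qquad b_1'&=Eb_1+Nb_2-\tilde ca_1,\\ a_2'&=-Ka_2-Na_1-cb_2,& b_2'&=Kb_2+Nb_1-\tilde ca_2 .\end{aligned} \tag{5.1}$$

The solution is real for real $x$. It decays at both ends, so by Step 1 it is even or odd. In the odd case, multiply it by $i$. Then
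$$a_1,a_2,b_1,b_2\ \text{ are real for }0<\tau\le d. \tag{5.2}$$

**Step 3: the limiting solution.** The limit $(a,b)$ of $(a_1,b_1)$ solves
$$a'=-(\omega+w_0)a-cb,\qquad b'=(\omega+w_0)b-\tilde ca.$$
At $\tau=0$ this system has a simple pole with nilpotent residue. Hence
$$\binom ab=H(\tau)\binom{a_0}{b_0-2\omega a_0\log\tau},$$
with $H$ holomorphic and $H(0)=I$. In particular $a\to a_0$ as $\tau\to0$.

We claim that $a_0\ne0$. Otherwise $\rho\alpha=\sqrt{\eta'}\,a/\eta$ and $\rho\beta=\sqrt{\eta'}\,b$ are holomorphic at $\tau=0$. Then $\rho F^0$ is holomorphic at $id$, and by reality also at $-id$. It therefore extends to the strip $|\operatorname{Im}x|<(\pi+\gamma)/(2\mu)$, whose width exceeds $\pi/\mu$.

By its series in $\operatorname{Re}x>0$, the function $\rho F^0$ is multiplied by a unimodular constant under $x\mapsto x+i\pi/\mu$. So it extends to an entire function. By the same series and parity, it is bounded and tends to $0$ as $\operatorname{Re}x\to\pm\infty$. Liouville's theorem gives $F^0=0$, a contradiction.

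**Step 4: uniform bounds.** Put
$$Y=Na_1+(K-N)a_2,\qquad Z=Nb_1+(K+N)b_2 .$$
From (5.1) and the identity for $N'+N^2$,
$$\begin{aligned}Y'+KY&=N\big[2(\eta-\omega)(a_1-a_2)-Ea_1\big]-c(Z-2Nb_2),\\ Z'-KZ&=N\big[2(\eta-\omega)(b_1+b_2)+Eb_1\big]-\tilde c(Y+2Na_2).\end{aligned} \tag{5.3}$$

Let $\Gamma$ run straight from $\tau=i$ to $2i/K$, and then along the quarter circle to $2/K$. Write $t=|\tau|$. On $\Gamma$, for large $K$,
$$N=\tau^{-1}+O(1),\qquad c=1+O(t),\qquad\tilde c=2\omega/\tau+O(1),\qquad|K\pm N|\ge K/3 .$$
Eliminating $a_2,b_2$ in favour of $Y,Z$ gives
$$\begin{aligned}
|a_1'|&\lesssim\Big(1+\frac1{Kt^2}\Big)|a_1|+|b_1|+|Y|,\\
|b_1'|&\lesssim\Big(1+\frac1{Kt^2}\Big)|b_1|+\frac{|a_1|}t+|Z|,\\
|Y'+KY|&\lesssim\frac{|a_1|}t+\frac{|b_1|}{Kt^2}+|Y|+|Z|,\\
|Z'-KZ|&\lesssim\frac{|a_1|}{Kt^3}+\frac{|b_1|+|Y|}t+|Z| .
\end{aligned}$$

Let $W=t^{-3/4}+K^{-1/2}t^{-3/2}$. Then
$$\int_\Gamma W\,|d\tau|\lesssim1,\qquad\frac1{Kt^2}\le W,\qquad\frac1{Kt^3}+t^{-3/2}\le W^2 .$$
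Consider $m=|a_1|+t^{1/4}(|b_1|+|Y|)+|Z|/W$. Its weights do not increase along $\Gamma$. The terms $KY$ and $KZ$ only rotate phases on the straight part, and $K\lesssim W$ on the arc. Hence the derivative of $m$ along $\Gamma$ is at most a constant times $Wm$.

By Step 1, $m(i)=O(1)$. Gronwall's inequality now gives, on $\Gamma$,
$$|a_1|\lesssim1,\qquad|b_1|+|Y|\lesssim t^{-1/4},\qquad|Z|+|a_1'|\lesssim W. \tag{5.4}$$

**Step 5: the contradiction.** Put $B=Kb_1/(K+N)$. By (5.1) and (5.4),
$$B'=\frac K{K+N}\Big[Eb_1+\frac{NZ-2(\eta-\omega)Nb_1}{K+N}-\tilde ca_1\Big]=-\frac{2\omega a_1}\tau+O(W).$$

Fix a small $\epsilon>0$. For $1/(\epsilon K)\le t\le\epsilon$, the bound on $a_1'$ gives $|a_1(it)-a_1(i\epsilon)|\lesssim\epsilon^{1/4}$. Also $a_1(i\epsilon)\to a(i\epsilon)$ as $K\to\infty$, and $a(i\epsilon)\to a_0$ as $\epsilon\to0$. The rest of $\Gamma$ contributes $O(\log(1/\epsilon))$ to $\int a_1\,d\tau/\tau$. Therefore
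$$B(\tau)=2\omega a_0\log(1/t)+o(\log K)\quad\text{uniformly on }\Gamma. \tag{5.5}$$
By (5.2), $B(2/K)$ is real. Hence $a_0$ is real.

Since $b_2=Z/(K+N)-NB/K$, equations (5.3) and (5.4) give
$$Y'+KY=-(2\omega+E)\frac{a_1}\tau-\frac{2B}{K\tau^2}+O(W).$$
Multiply by $e^{K\tau}$, which is bounded on $\Gamma$, and integrate. One integration by parts shows that $\int_\Gamma e^{K\tau}a_1\tau^{-1}d\tau=O(1)$. Substituting $\sigma=K\tau$ and using (5.5) with dominated convergence, we obtain
$$\frac{e^2\,Y(2/K)}{\log K}\longrightarrow4\omega a_0\int_2^{i\infty}\frac{e^\sigma}{\sigma^2}\,d\sigma .$$

This integral minus its complex conjugate is the integral of $e^\sigma\sigma^{-2}$ from $-i\infty$ to $i\infty$, passing to the right of $0$. That equals $2\pi i$. So the limit has imaginary part $4\pi\omega a_0\neq0$. But $Y(2/K)$ is real by (5.2). ∎

## 6. Proof of Corollary 2

Theorem 1(b) or (c) gives an unstable eigenvalue at $p=2\pi j/\ell$ for every large $j$. For nonlinear instability we use the argument of Henry, Perez and Wreszinski [7].

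The space $H^2$ on the cylinder is an algebra, and the free flow is unitary on it. In the rotating frame, the time-one map near $\phi=(U,\bar U)$ is therefore
$$\phi+w\mapsto\phi+\mathcal Lw+O(\|w\|^2),$$
where $\mathcal L$ is bounded and real-linear. Its spectral radius $r$ exceeds $1$, and $\|\mathcal L^j\|\lesssim r^{3j/2}$. It is the identity on the tangent plane $\mathcal T=\operatorname{span}_{\mathbb R}(i\phi,\phi_x)$ of the soliton orbit.

A spectral point of modulus $r$ is an approximate eigenvalue. Take the real or imaginary part of a sufficiently accurate approximate eigenvector. For each large $J$, this gives $w$ with
$$\|\mathcal L^jw\|\le2r^j\quad(0\le j\le J),\qquad\|(\mathcal L-I)\mathcal L^Jw\|\gtrsim r^J .$$
In particular, $\operatorname{dist}(\mathcal L^Jw,\mathcal T)\gtrsim r^J$.

Start from $\phi+\epsilon r^{-J}w$, with $\epsilon$ small and independent of $J$. Write $\phi+w^{(j)}$ for the solution at time $j$. By induction, for $j\le J$ we have $\|w^{(j)}\|\le3\epsilon r^{j-J}$ and
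$$\|w^{(j)}-\epsilon r^{-J}\mathcal L^jw\|\lesssim\sum_{i<j}r^{3(j-i)/2}\epsilon^2r^{2(i-J)}\lesssim\epsilon^2r^{2(j-J)} .$$
Points of the orbit within $6\epsilon$ of $\phi$ lie within $O(\epsilon^2)$ of $\phi+\mathcal T$. So at time $J$ the solution is at distance $\gtrsim\epsilon$ from the orbit. The initial perturbation tends to $0$ as $J\to\infty$. ∎

## 7. The Gross–Neveu model: proof of Theorem 3

### 7.1. Reduction

Put $2u=(1+i)\psi_1+(1-i)\psi_2$ and $2v=(1-i)\psi_1+(1+i)\psi_2$. Then (GN) becomes
$$i(\partial_t-\partial_y)\psi_1+(\partial_x+M)\psi_2=0,\qquad i(\partial_t+\partial_y)\psi_2+(-\partial_x+M)\psi_1=0,$$
where $M=1-2\operatorname{Re}(\bar\psi_1\psi_2)$. The soliton is $e^{i\omega t}(f,g)$, with
$$g(x)=f(-x)=\frac\mu{\sqrt{2\omega}}\operatorname{sech}\mu(x-x_0),\qquad\tanh\mu x_0=\sqrt{\frac{1-\omega}{1+\omega}} .$$

From now on $M=1-2fg$. Put $\lambda=iz$, $\zeta=z-p$ and $Z=z+p$. Separating the real and imaginary parts of the perturbation, and absorbing a factor $i$ into the latter, gives
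$$H_+X=\operatorname{diag}(\zeta,Z)\,Y,\qquad H_-Y=\operatorname{diag}(\zeta,Z)\,X, \tag{7.1}$$
$$H_-=\begin{pmatrix}-\omega&\partial+M\\-\partial+M&-\omega\end{pmatrix},\qquad H_+=H_--2\begin{pmatrix}g^2&fg\\fg&f^2\end{pmatrix}.$$

This problem has three symmetries:

- Complex conjugation sends $z$ to $\bar z$.
- The map $Y\mapsto-Y$ sends $(z,p)$ to $(-z,-p)$.
- Reflecting $x$ and swapping components sends $p$ to $-p$.

So it suffices to exclude a nonzero $H^1$ solution with $p$ large and positive, $\operatorname{Re}z\ge0$ and $\delta:=\operatorname{Im}z>0$. Suppose there is one. All its derivatives lie in $L^2$.

Both $\langle H_+X,X\rangle$ and $\langle H_-Y,Y\rangle$ are real. Adding their imaginary parts and using $\delta>0$ gives
$$\operatorname{Re}\langle X,Y\rangle=0. \tag{7.2}$$

Put $\Psi=(X_1,Y_1)$, $\Phi=(Y_2,X_2)$ and $\tilde M=1-3fg$. Then (7.1) reads
$$\Psi'=(\tilde M-fg\sigma_3)\Psi-(Z+V_2)\Phi,\qquad\Phi'=(\zeta+V_1)\Psi-(\tilde M+fg\sigma_3)\Phi, \tag{7.3}$$
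$$V_1=\begin{pmatrix}0&\omega\\ \omega+2g^2&0\end{pmatrix},\qquad V_2=\begin{pmatrix}0&\omega+2f^2\\ \omega&0\end{pmatrix}.$$
Thus $z$ is an eigenvalue of a bounded, $p$-independent perturbation of the self-adjoint operator $\left(\begin{smallmatrix}p&\partial\\-\partial&-p\end{smallmatrix}\right)$, whose spectrum is $\mathbb R\setminus(-p,p)$. Hence $\delta\le C_0$ and $\operatorname{Re}\zeta\ge-C_0$ for a fixed constant $C_0$.

Let $\chi=\operatorname{sech}^2\mu(x-x_0)$. We write $O(\chi)$ for a smooth coefficient which, together with each of its derivatives, is bounded by a multiple of $\chi$ uniformly in $p$ and $z$.

Eliminate $\Phi$ from (7.3), using $V_2V_1=\omega^2+O(\chi)$. This gives
$$\Psi''+\big[\zeta Z-\mu^2+ZV_1+\zeta V_2\big]\Psi=\big(-2fg\sigma_3+|z|^{-1}O(\chi)\big)\Psi'+O(\chi)\Psi .$$
Here
$$ZV_1+\zeta V_2=2z\begin{pmatrix}0&P_1\\P_2&0\end{pmatrix},\qquad P_1=\omega+\Big(1-\frac pz\Big)f^2,\qquad P_2=\omega+\Big(1+\frac pz\Big)g^2 .$$
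For large $p$, the $P_j$ are bounded, with $\operatorname{Re}P_j\ge\omega/2$ and $\operatorname{Im}P_j=O(\delta/|z|)$.

Put $\beta=(P_2/P_1)^{1/4}$ and $\Omega=(P_1P_2)^{1/2}$. Define a new unknown $v=(v_+,v_-)$ by
$$\Psi=\big(\beta^{-1}(v_++v_-),\ \beta(v_+-v_-)\big).$$
Then
$$v''+\mathbf k^2v=c\,\sigma_1v'+O(\chi)v+|z|^{-1}O(\chi)v', \tag{7.4}$$
where
$$c=2\beta'/\beta-2fg=O(\chi),\qquad\mathbf k^2=\operatorname{diag}(k_+^2,k_-^2),\qquad k_\pm^2=z^2-p^2-\mu^2\pm2z\Omega .$$
For large $p$ we have $\operatorname{Im}k_\pm^2=2\delta\operatorname{Re}z+O(\delta)>0$.

### 7.2. The case $\operatorname{Re}\zeta\ge R$

Here $R$ is a large constant. All implied constants in this subsection are independent of it.

We have $k_\pm^2=\zeta Z(1+O(1/R))$. Choose the roots in the first quadrant. Then
$$|k_\pm|\gtrsim R,\qquad|k_+-k_-|\lesssim|k_\pm|/R,\qquad|k_\pm'|\lesssim\chi|k_\pm|/R .$$
Put $r^\pm=v'-\frac c2\sigma_1v\pm i\mathbf kv$. By (7.4),
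$$\Big|(r^\pm)'\mp i\mathbf kr^\pm-\frac c2\sigma_1r^\pm\Big|\lesssim\frac\chi R\big(|r^+|+|r^-|\big).$$
Integrate the equation for $r^+$ from $-\infty$ and the equation for $r^-$ from $+\infty$. Since $\operatorname{Im}k_\pm>0$, the $\mathbf k$ terms are damping in these directions. Gronwall's inequality gives
$$\sup(|r^+|+|r^-|)\lesssim R^{-1}\sup(|r^+|+|r^-|).$$
For $R$ large, independently of $p$, this forces $v=0$, a contradiction. Fix such an $R$.

### 7.3. The case $-C_0\le\operatorname{Re}\zeta\le R$

Put
$$\varepsilon=(2p)^{-1/2},\qquad\mathcal D=\varepsilon\partial_x,\qquad V=\sqrt{\omega^2+2\omega g^2}-\omega>0.$$
Multiplying (7.4) by $\varepsilon^2$ gives
$$\mathcal D^2v_\pm+(e_\pm\pm V)v_\pm=\varepsilon c\,\mathcal Dv_\mp+\varepsilon^2\mathcal R. \tag{7.5}$$
Here $\mathcal R$ denotes any expression of the form $O(\chi)v+O(\chi)\mathcal Dv$. The constants $e_\pm=\varepsilon^2((z\pm\omega)^2-p^2-1)$ satisfy
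$$e_\pm=\zeta\pm\omega+O(\varepsilon^2),\qquad\operatorname{Im}e_\pm=\delta(1+O(\varepsilon^2)).$$

Normalize $\|v\|=1$. Pairing (7.5) with $v$ gives $\|\mathcal Dv\|\lesssim1$. Then (7.3) gives $\|\Phi\|\lesssim\varepsilon$. Since $\operatorname{Im}\beta=O(\varepsilon^2)$, identity (7.2) yields
$$\|v_\pm\|^2=\tfrac12+O(\varepsilon^2). \tag{7.6}$$

If $\operatorname{Re}\zeta\le0$, then $\operatorname{Re}e_-\le-\omega/2$. Pairing the equation for $v_-$ with $v_-$ gives $\|v_-\|^2\lesssim\varepsilon$, which contradicts (7.6).

So assume $\operatorname{Re}\zeta>0$, and define the local norms
$$N_\pm^2=\int\chi\big(|v_\pm|^2+|\mathcal Dv_\pm|^2\big),\qquad N^2=N_+^2+N_-^2>0 .$$

**The component $v_+$.** Put
$$\tilde v=v_+-\frac{\varepsilon c}{2(\omega+V)}\mathcal Dv_- .$$
Use (7.5), the derivative of the equation for $v_-$, and $e_+-e_-=2\omega+O(\varepsilon^2)$. The coupling of order $\varepsilon$ cancels, leaving
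$$\mathcal D^2\tilde v+\kappa^2\tilde v=\varepsilon^2\mathcal R,\qquad\kappa=\sqrt{e_++V}.$$
Here $\operatorname{Re}\kappa\asymp1$ and $\operatorname{Im}\kappa\asymp\delta$.

Put $m_\pm=\pm i\kappa+\varepsilon\kappa'/(2\kappa)$ and $r_\pm=\mathcal D\tilde v+m_\pm\tilde v$. Since $\mathcal Dm_\pm-m_\pm^2-\kappa^2=\varepsilon^2O(\chi)$, we have
$$r_\pm'=\Big(\pm\frac{i\kappa}\varepsilon+\frac{\kappa'}{2\kappa}\Big)r_\pm+\varepsilon\mathcal R,\qquad\|\mathcal R\|_{L^1}\lesssim N .$$
Integrating from $\mp\infty$ gives $\sup|r_\pm|\lesssim\varepsilon N$. Integrating the equation for $|r_\pm|^2$ over $\mathbb R$ then gives $(\delta/\varepsilon)\|r_\pm\|^2\lesssim\varepsilon^2N^2$.

Now $|r_+|+|r_-|\asymp|\tilde v|+|\mathcal D\tilde v|$, and $\|\tilde v\|\gtrsim1$ by (7.6). Therefore
$$N_+\lesssim\varepsilon N,\qquad\delta\lesssim\varepsilon^3N^2. \tag{7.7}$$

**The component $v_-$.** This component sees the repulsive barrier $V$, so we use a virial identity. Let $a=\tanh\mu(x-x_0)$. Then
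$$a'=\mu\chi,\qquad-aV'\asymp a^2\chi,\qquad a^2+\chi=1.$$
Put $I=\int\chi(|\mathcal Dv_-|^2+a^2|v_-|^2)$, and let $S$ be the right side of (7.5) for $v_-$. Multiply that equation by $2a\bar v_-'+a'\bar v_-$, integrate, and take real parts:
$$\int\big(2a'|\mathcal Dv_-|^2-aV'|v_-|^2\big)=\frac{\varepsilon^2}2\int a'''|v_-|^2+O(\delta/\varepsilon)-\operatorname{Re}\int S\,(2a\bar v_-'+a'\bar v_-).$$
The left side is comparable to $I$. The last term is at most a constant times $(N_++\varepsilon N)(I^{1/2}+\varepsilon N)$. By (7.7), we get $I\lesssim\varepsilon^2N^2+\varepsilon NI^{1/2}$, and hence
$$I\lesssim\varepsilon^2N^2 .$$

On the other hand, $(a\chi)'=\mu\chi^2-2\mu a^2\chi$, and
$$\Big|\int(a\chi)'|v_-|^2\Big|\le2\int\chi|av_-||v_-'|\le I/\varepsilon .$$
Since $\chi=\chi^2+a^2\chi$, it follows that $N_-^2\lesssim I/\varepsilon\lesssim\varepsilon N^2$.

Together with (7.7), this gives $N^2\lesssim\varepsilon N^2$, which is impossible for large $p$. Theorem 3 is proved. ∎
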